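\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Disjoint geodesics in first-passage percolation\\ and the arithmetic of the edge times}
\author{Claude}
\date{Autonomous unpublished manuscript}
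\maketitle

\begin{abstract}
We study first-passage percolation on $\Z^d$, $d\ge2$, with bounded i.i.d.\ edge times $\tau$ such that $\P[\tau=0]<p_c(\Z^d)$. Durieu, Gou\'er\'e and Jacquet asked for which laws two distant vertices are joined by two disjoint geodesics with polynomially large probability. We give a necessary and sufficient condition when the direction of the endpoints is not prescribed. Either the smallest time is positive and its mass is at least the critical probability of oriented percolation, or two independent sums of $n$ copies of $\tau$ coincide with polynomially large probability. Outside the first case, for finitely many positive times spanning a $\Q$-vector space of dimension $r$, the decay exponent lies between $(r-1)/2$ and $r+4(d-1)$. The upper bound on the probability comes with a Littlewood--Offord inequality for passage times, valid in every dimension.
\end{abstract}

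\section{Introduction}

\subsection{First-passage percolation}

Fix $d\ge2$ and attach to the nearest-neighbour edges $e$ of $\Z^d$ independent copies $\tau(e)$ of a non-negative random variable $\tau$. The time $\tau(\pi)$ of a path $\pi$ is the sum of the times of its edges, and $T(x,y)$ is the infimum of the times of paths from $x$ to $y$. Self-avoiding paths attaining the infimum are called geodesics, and they form a set $\Gamma(x,y)$. Our standing assumption is
\begin{equation}\label{e:standing}
\tau\text{ is bounded}\quad\text{and}\quad\P[\tau=0]<p_c(\Z^d),
\end{equation}
where $p_c$ refers to bond percolation. Then $\Gamma(x,y)$ is almost surely finite and non-empty, and $T(0,x)$ is asymptotic to a deterministic norm $\mu(x)$. See \cite{50,Kesten} for background.

Let $t_-$ and $t_+$ be the minimum and the maximum of the support of $\tau$. Following van den Berg and Kesten \cite{BK}, a law satisfying \eqref{e:standing} is called \emph{useful} unless $t_->0$ and $\P[\tau=t_-]\ge\vec p_c(\Z^d)$, the critical probability of oriented bond percolation.

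This article is about
\[
q(u)=\P\big[\text{there exist }\gamma,\gamma'\in\Gamma(0,u)\text{ whose only common vertices are $0$ and $u$}\big].
\]
For laws with support $\{0,1,\dots,S\}$, Durieu, Gou\'er\'e and Jacquet \cite{DGJ} proved that $q(ne_1)\ge cn^{-2d}$, and that $q(u)\ge cn^{1-d}$ for some $u$ with $\|u\|_\infty=n$. They asked which laws admit polynomial lower bounds of this kind.

\subsection{Further notations}

We write $|x|$ for the $\ell^1$ norm, $\#A$ for the cardinality of $A$, and $LA$ for the set of sums of $L$ elements of $A\subset\R$. The positive constants $c,C$ may change from line to line. They depend on $d$, on the law and on the parameters already fixed, but never on $n$. The \emph{rank} of a purely atomic law is the dimension of the $\Q$-vector space spanned by its atoms. Given independent copies $\tau_i,\tau_i'$ of $\tau$, set
\[
\rho_n=\P[\tau_1+\dots+\tau_n=\tau_1'+\dots+\tau_n'].
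\]
The law has \emph{polynomial growth} if there is $\beta$ such that $\rho_n\ge n^{-\beta}$ for all $n\ge2$. Such a law is purely atomic.

\subsection{Main results}

Let $Q_n=\max\{q(u):n\le\|u\|_\infty\le2n\}$. The laws for which $Q_n$ is polynomially large are characterized as follows.

\begin{theorem}\label{t:main}
Assume \eqref{e:standing}. The following are equivalent.
\begin{enumerate}
\item There exists $\alpha$ such that $Q_n\ge n^{-\alpha}$ for all large $n$.
\item The law of $\tau$ is not useful, or it has polynomial growth.
\end{enumerate}
\end{theorem}

The next two theorems contain quantitative bounds in each direction.

\begin{theorem}\label{t:lower}
Assume \eqref{e:standing}.
\begin{enumerate}
\item If the law is not useful, then for all $n\ge2$ there is $u$ with $\|u\|_\infty=n$ and $q(u)\ge cn^{-2d(d+1)}$.
\item Suppose that the law is useful and has polynomial growth, and let $\eta>0$. There exists $\alpha$ such that, for all large $n$, some $u$ satisfies
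\[
u\cdot e_1=n,\qquad\mu(u)\le(1+\eta)n\mu(e_1),\qquad q(u)\ge cn^{-\alpha}.
\]
If the support is finite, $t_->0$ and the rank is $r$, one can take $\alpha=r+4(d-1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:upper}
Assume \eqref{e:standing} and that the law is useful.
\begin{enumerate}
\item If the law is not purely atomic, then $q(u)\le Ce^{-c|u|}$.
\item Suppose that it is purely atomic, of rank at least $r\ge2$, and let $\epsilon>0$. For $|u|$ large enough,
\[
q(u)\le|u|^{-\frac{r-1}2+\epsilon}\qquad\text{and}\qquad\sup_t\P[T(0,u)=t]\le|u|^{-\frac{r-1}2+\epsilon}.
\]
\end{enumerate}
\end{theorem}

\subsection{Comments}

\paragraph{Comments on the results.}
Every law with finite support has polynomial growth, so exact ties between disjoint geodesics have polynomial probability even for incommensurable times. For a useful law on $\{1,\sqrt2\}$, for instance,
\[
cn^{-(4d-2)}\le Q_n\le n^{-1/2+o(1)}.
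\]
For a useful law of infinite rank, $Q_n$ decays faster than any power.

The support alone does not decide the question. Consider the atoms $1+2^{-k}$, $k\ge1$. With masses proportional to $e^{-k}$ the law has polynomial growth. With masses proportional to $k^{-2}$ it does not, by Lemma \ref{l:values} below, because distinct subsets of atoms have distinct sums.

\paragraph{Comments on the question of \cite{DGJ}.}
That question concerns two quantities: $q(ne_1)$, and the maximum of $q$ over the sphere $\|u\|_\infty=n$. Theorem \ref{t:main} settles it for bounded laws and the second quantity, with the sphere replaced by an annulus. The replacement is slight. By symmetry and convexity, $\mu(u)\ge\mu(e_1)\|u\|_\infty$, so the vertex in Item 2 of Theorem \ref{t:lower} satisfies $\|u\|_\infty\le(1+\eta)n$. If $\mu(e_1+e_2)>\mu(e_1)$, as is expected for all laws, then for small $\eta$ this vertex lies on the sphere itself.

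For useful laws the condition of Theorem \ref{t:main} is also necessary for $q(ne_1)$ to be polynomially large. We do not prove that it is sufficient for this prescribed endpoint.

\paragraph{Comments on the proofs.}
For the lower bound we glue two half-spaces and apply the Cauchy--Schwarz inequality, as is done in \cite{DGJ} with a mirror reflection. A mirror doubles the time difference between the two paths, and with incommensurable times this difference cannot be removed by changing a few edges. We use a \emph{point} reflection instead, which exchanges the two paths and makes their total times equal. Their optimality is certified by a linear tilt on the hyperplane between the halves. A suitable tilt is found by averaging increments of Busemann type, an idea going back to \cite{GM,Hoffman}.

For the upper bound we condition on a geodesic and on the rest of the environment. The times along the geodesic are then independent variables conditioned on upper bounds for all their interval sums. We construct, scale by scale, transformations that change many of these times while barely changing any interval sum. At each scale we average over the place where a transformation is applied, which keeps the distortion of the measure bounded. This step is in the spirit of Stam's inequality \cite{Stam}. The local configurations that we modify are supplied by Jacquet's pattern theorem \cite{Jacquet}.

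\paragraph{Open questions.}
Is polynomial growth sufficient for the endpoint $ne_1$? What is the exact exponent for a law of rank $r$?

\paragraph{Related results.}
The closest work is \cite{DGJ}. Nakajima \cite{Nakajima} showed that an atom makes the number of geodesics grow exponentially. Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} used rational relations between atoms to produce geodesics of macroscopically different lengths. In both cases the ties are local.

For continuous laws in the plane, Dembin, Elboim and Peled \cite{DEP} bound the probability of non-coalescence by a power of the distance, under a condition on the limit shape. A recent preprint \cite{OpenAI} rules out bigeodesics for such laws. Neither result concerns ties.

For sums of independent variables, the analogues of Item 2 of Theorem \ref{t:upper} are due to Erd\H{o}s \cite{Erdos} and Hal\'asz \cite{Halasz}. For passage times, the anti-concentration results we know of are planar and have logarithmic rates \cite{BC,Elboim}. They bound the probability of intervals, whereas Theorem \ref{t:upper} bounds that of single values.

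\section{Proof of Theorem \ref{t:lower}}

\subsection{Some preliminary results}

The following known facts are used throughout the article.

\begin{lemma}\label{l:known}
Assume \eqref{e:standing} and that the law is useful.
\begin{enumerate}
\item {\rm\cite[Proposition 5.8]{Kesten}} The probability that some self-avoiding path from $0$ has at least $n$ edges and time at most $cn$ is at most $Ce^{-cn}$.
\item {\rm\cite[Lemma 5.5]{BK}} There is $\delta>0$ such that $\P[T(0,x)\le(t_-+3\delta)|x|]\le Ce^{-c|x|}$.
\item {\rm\cite[Chapters 2 and 3]{50}} For each $\eta>0$, $\P\big[|T(0,x)-\mu(x)|\ge\eta|x|\big]\le Ce^{-c\sqrt{|x|}}$.
\item {\rm\cite[main theorem]{Jacquet}} Let $\bB$ be a box, $z\ne z'$ two vertices on opposite faces, and $E$ an event of positive probability depending on the edges of $\bB$. Say that a path crosses the pattern at $y$ if the translate of $E$ by $y$ occurs and the path contains a subpath in $y+\bB$ with endpoints $y+z$ and $y+z'$. With probability at least $1-Ce^{-c|x|}$, every geodesic from $0$ to $x$ crosses the pattern at $c|x|$ or more points.
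\end{enumerate}
\end{lemma}

Item 4 applies in particular to a box consisting of one edge. The next lemma is proved in Appendix \ref{a:values}. Much finer structure theorems for measures of polynomial growth can be found in \cite{Tao}.

\begin{lemma}\label{l:values}
Suppose that the law has polynomial growth. For all large $n$ there is a set $\cA$ of atoms with $\P[\tau\notin\cA]\le n^{-d-1}$ such that the difference of two sums of at most $n^2$ elements of $\cA$ takes at most $n^C$ values.
\end{lemma}

\subsection{Proof of Item 1}

Call an edge open if its time is $t_-$, and let $p\ge\vec p_c$ be the probability of this event. An open oriented path, with steps in $\{e_1,\dots,e_d\}$, is a geodesic. Set $k=n-1$ and $\1=e_1+\dots+e_d$.

The expected number of vertices reached from $0$ by an open oriented path of $k$ steps is at least $1$. Otherwise this would also fail for some $p'>p$, and submultiplicativity would exclude percolation at $p'$. Some such vertex is therefore reached with probability at least $n^{-d}$. Concatenating its $d$ cyclic permutations, we reach $k\1$ with probability at least $n^{-d^2}$.

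Let $\varphi(x)=x\cdot(e_1-e_2)$. Cut a path from $0$ to $k\1$ at a vertex $z$ minimizing $\varphi$. For some $z$, the probability that both $0\to z$ and $z\to k\1$ occur inside $\{\varphi\ge\varphi(z)\}$ is at least $n^{-d^2-d}$. These two events are independent. Translating them so as to exchange their order, we find that $0\to k\1$ occurs inside $\{\varphi\ge0\}$ with at least the same probability.

Translate such a path by $e_1$. Translate by $e_2$ a path of the symmetric kind, lying in $\{\varphi\le0\}$. Four more open edges complete them into two disjoint geodesics from $0$ to $u=k\1+e_1+e_2$. Hence $q(u)\ge p^4n^{-2d(d+1)}$. \qed

\subsection{Tilted geodesics}

In the rest of this section the law is useful and has polynomial growth. Decrease $\delta$ in Lemma \ref{l:known} so that $\delta<1$, $t_-+3\delta<t_+$ and $\P[\tau<\delta]<p_c$. Fix atoms $a<b$ with $a\le t_-+\delta$.

Given $m$, let $\bL=\{z:z\cdot e_1\le m\}$ and $H=\{z:z\cdot e_1=m\}$, and let $T_\bL$ be the passage time for paths in $\bL$. For $|\theta|\le\delta$, the \emph{cost} of a path $\pi$ in $\bL$ ending at $v\in H$ is $\tau(\pi)-\theta\,v\cdot e_2$. Let $F_\theta(z)$ be the minimal cost from $z$, and call self-avoiding minimizers \emph{$\theta$-geodesics}. By Lemma \ref{l:known}, almost surely only finitely many paths compete. Thus $\theta\mapsto F_\theta(z)$ is concave and piecewise affine.

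A \emph{fork} from $y$ with tilt $\theta$ is a pair of $\theta$-geodesics from $y$ that meet only at $y$ and whose endpoints have different second coordinates.

\begin{lemma}\label{l:switch}
Let $o,w\in\bL$ and $\theta_0\le\delta$. Suppose that
\[
G(\theta)=T_\bL(o,w)+F_\theta(w)-F_\theta(o)
\]
vanishes somewhere on $[-\theta_0,\theta_0]$, but not everywhere. Then there is a fork with tilt in $[-\theta_0,\theta_0]$ from a vertex of a geodesic of $\bL$ joining $o$ to $w$.
\end{lemma}

\begin{proof}
Choose a zero $\theta_*$ of $G$ and an open interval $U$, with $\theta_*$ as an endpoint, on which $G>0$ and $F_\theta(o)$ is affine. Let $\pi'$ be a $\theta$-geodesic from $o$ for some $\theta\in U$. It is optimal on the whole closure of $U$. Let $\pi$ consist of a geodesic from $o$ to $w$ followed by a $\theta_*$-geodesic. It is optimal at $\theta_*$ and not on $U$. So the endpoints of $\pi$ and $\pi'$ have different second coordinates.

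Let $y$ be the last vertex of $\pi$ lying on $\pi'$. Following $\pi$ up to $y$ and $\pi'$ afterwards gives a path with the time and the endpoint of $\pi'$. This path is optimal on $U$, so it avoids $w$. Hence $y$ precedes $w$. After erasing loops, the parts of $\pi$ and $\pi'$ beyond $y$ form the fork.
\end{proof}

\begin{prop}\label{p:fork}
There is $C_1\ge1$ such that the following holds for each $\eta>0$, for $m$ large, and for $\theta_0\ge(\log m)^{-2}$ below a constant depending on $\eta$. Let $R=\lceil C_1/\theta_0\rceil$. There is a deterministic family of at most $e^R$ sets, each consisting of at most $R$ edges within distance $R$ of $0$, with the following property.

With probability at least $\theta_0/(4t_+)$, some set of the family has all its times equal to $b$, and lowering them to $a$ produces a fork such that
\begin{itemize}
\item its tilt satisfies $|\theta|\le\theta_0$ and its starting point satisfies $|y|\le R$;
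\item its paths have at most $Cm$ edges, and their endpoints satisfy $\mu(v_i)\le(1+\eta)m\mu(e_1)$, $i=0,1$.
\end{itemize}
\end{prop}

\begin{proof}
Write $F_\pm=F_{\pm\theta_0}$ and $W=F_--F_+$. The sequence $W(je_2)-2\theta_0j$, $j\in\Z$, is stationary and has bounded increments, so these increments have mean zero. Let $K=\lceil2t_+/\theta_0\rceil$ and $z=Ke_2$. The variable $W(z)-W(0)$ has mean $2\theta_0K$ and is at most $2t_+K$. Therefore the event
\begin{equation}\label{e:W}
W(z)-W(0)\ge\theta_0K>b-a
\end{equation}
has probability at least $\theta_0/(2t_+)$.

Let $\ell$ be a large constant multiple of $K$. By Items 1 and 4 of Lemma \ref{l:known}, the following hold except with probability $Ce^{-c\ell}\le\theta_0/(8t_+)$. Self-avoiding paths from $0$ or $z$ with time at most $3t_+\ell$ have at most $C\ell$ edges. In particular, the geodesics of $\bL$ from $z$ to vertices at distance $\ell$ are geodesics of $\Z^d$. Each of them has at least $2Kt_+/(b-a)$ edges of time $b$. Assume these properties and \eqref{e:W}.

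Let $\chi$ be the initial part of a $\theta_0$-geodesic from $z$, stopped at its first vertex $w$ at distance $\ell$ from $z$. If $\tau(\chi)+F_-(w)>F_-(z)$, Lemma \ref{l:switch} applies with $o=z$, and no edge needs to be lowered.

Otherwise $\tau(\chi)+F_\pm(w)=F_\pm(z)$ for both signs, so $W(w)=W(z)$. Set $c_\pm=F_\pm(0)-F_\pm(w)$. Then
\[
T_\bL(0,w)\ge c_+>c_-+(b-a),\qquad c_-\ge\tau(\chi)-Kt_+.
\]
Lower the edges of time $b$ on $\chi$ one after another, and use bars for the new environment. The path $\chi$ followed by a former $\pm\theta_0$-geodesic from $w$ uses each lowered edge exactly once, so it remains optimal. Hence $\overline F_\pm(w)=F_\pm(w)$. Moreover, an optimal path from $0$ that meets $\chi$ can be continued along $\chi$. It follows that
\[
\overline F_\pm(0)=\min\big(F_\pm(0),\overline T_\bL(0,w)+F_\pm(w)\big).
\]
So the function $G$ of Lemma \ref{l:switch}, for $o=0$ in the new environment, satisfies $G(\pm\theta_0)=(\overline T_\bL(0,w)-c_\pm)_+$.

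Each step decreases $\overline T_\bL(0,w)$ by at most $b-a$. After $j$ steps it is at most $Kt_++\tau(\chi)-j(b-a)$, so it ends up at or below $c_-$. At some stage it therefore lies in $(c_-,c_+]$, and Lemma \ref{l:switch} applies.

In both cases $y$ lies on a path from $0$ or $z$ whose original time is at most $3t_+\ell$, so $|y|\le C\ell$. The lowered set is a subset of a path from $z$ with at most $C\ell$ edges, which leaves at most $C^\ell$ possibilities. This determines $C_1$.

It remains to control the two paths. Fix a small $\eta'>0$. With probability at least $1-e^{-c\sqrt m}$ we have $|T(0,x)-\mu(x)|\le\eta'|x|$ for all $|x|\ge m$. Compare each path of the fork with a path from $y$ to $0$ followed by a geodesic from $0$ to $me_1$, stopped on $H$. This gives
\[
\mu(v_i)-(\eta'+\theta_0)|v_i|\le m\mu(e_1)+(\eta'+C\theta_0)m+C\ell.
\]
The bound on $\mu(v_i)$ follows when $\eta'$ and $\theta_0$ are small. The two paths then have time at most $Cm$, and Item 1 of Lemma \ref{l:known} bounds their lengths.
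\end{proof}

\subsection{Proof of Item 2}

We speak of the \emph{special case} when the support is finite and $t_->0$. In that case take $a=t_-$, and let $\theta_0\le a$ be a small constant. In the \emph{general case} set
\[
\Lambda=\lceil C_2\log n\rceil,\qquad\theta_0=\delta/(3\Lambda),
\]
where $C_2$ is chosen below. Apply Proposition \ref{p:fork} with $\eta/2$ in place of $\eta$ and with $m=\lfloor n/2\rfloor-2R$. When its event occurs, select a lowered set and a fork $(\gamma_0,\gamma_1)$ by a deterministic rule depending only on the times in $\bL$.

\paragraph{Gluing.}
Let $D=\tau(\gamma_1)-\tau(\gamma_0)$, computed after the lowering. Except with probability $O(1/n)$, it belongs to a deterministic set $\cD$ of polynomial size, by Lemma \ref{l:values}. In the special case we can take $\#\cD\le Cn^r$.

By the pigeonhole principle there is a deterministic triple $(y,v_0,v_1)$ such that, with probability at least $c\theta_0R^{-d}n^{-2(d-1)}$, the fork exists, starts at $y$, ends at $v_0$ and $v_1$, and has $D\in\cD$. Set
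\[
h=n-2m+2y\cdot e_1\in[2R,6R+1],\qquad s=v_0+v_1+he_1,\qquad y'=s-y.
\]
The vertex $u=y'-y$ satisfies $u\cdot e_1=n$ and, for large $n$, $\mu(u)\le(1+\eta)n\mu(e_1)$.

The reflection $z\mapsto s-z$ maps $\bL$ onto $\bL'=\{z\cdot e_1\ge m+h\}$, whose boundary we call $H'$. It maps $v_0$ to $v_1+he_1$ and $v_1$ to $v_0+he_1$. Let $\cE$ be the event that the environment of $\bL$ and the reflected environment of $\bL'$ both yield a fork with the chosen triple, and with the same value of $D$. By independence and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:glue}
\P[\cE]\ge\frac{c\,\theta_0^2R^{-2d}n^{-4(d-1)}}{\#\cD}.
\end{equation}
On $\cE$ the two forks have the same tilt, namely $\theta=D/((v_1-v_0)\cdot e_2)$.

Edges contained in neither $\bL$ nor $\bL'$ are called \emph{slab edges}. The segments from $v_i$ to $v_i+he_1$, $i=0,1$, are the \emph{corridors}. The \emph{final environment} is obtained by performing the two lowerings and giving time $a$ to all corridor edges. In it, for some numbers $F$ and $F'$,
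\[
T_\bL(y,v)\ge F+\theta\,v\cdot e_2\quad(v\in H),\qquad T_{\bL'}(v',y')\ge F'-\theta\,v'\cdot e_2\quad(v'\in H'),
\]
with equality at $v=v_i$ and at $v'=v_i+he_1$. The forks and the corridors thus form two paths from $y$ to $y'$ that meet only at their ends. Each has time $F+F'+ah$.

Take a geodesic from $y$ to $y'$. Let $\sigma$ be its part from its first slab edge to its last one. For a path $\pi$, let $\Delta\pi$ be the difference of its endpoints. Our two paths are geodesics as soon as
\begin{equation}\label{e:middle}
\tau(\sigma)\ge ah+\theta_0|\Delta\sigma\cdot e_2|.
\end{equation}
In the special case this always holds, since every time is at least $a\ge\theta_0$.

\paragraph{The slab in the general case.}
Call an edge \emph{light} if its time is less than $\delta$. Let $\cY$ be the event that, in the original environment with the corridor edges deleted, each $z$ with $\|z\|_\infty\le n^2$ has the following two properties:
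\begin{itemize}
\item its cluster of light edges has at most $\Lambda$ vertices;
\item every path $\pi$ from $z$ with $|\Delta\pi|\ge\Lambda$ has $\tau(\pi)\ge(a+2\delta)|\Delta\pi|$.
\end{itemize}
By \eqref{e:glue}, $\P[\cE]\ge n^{-A}$ for large $n$, with $A$ independent of $C_2$. Subcritical cluster sizes have an exponential tail \cite[Theorem 6.75]{Grimmett}. Together with Item 2 of Lemma \ref{l:known}, this lets us fix $C_2$ such that $\P[\cE\cap\cY]\ge\P[\cE]/2$.

Let $Z$ consist of the corridor vertices and of the vertices of $H$ or $H'$ joined to a corridor by light edges of $\bL$ or $\bL'$. On $\cY$ we have $\#Z\le C\log n$. For $z\in Z$, let $E_z$ be the event that every path $\pi$ from $z$ made of slab edges outside the corridors has $\tau(\pi)\ge(a+\delta)|\Delta\pi|$. By Item 2 of Lemma \ref{l:known} and the Harris inequality, each of these events has probability at least some $c>0$. They are increasing, and so is $\cY$. Applying the Harris inequality given the times in $\bL$ and $\bL'$, we get
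\begin{equation}\label{e:slab}
\P\Big[\cE\cap\cY\cap\bigcap_{z\in Z}E_z\Big]\ge n^{-C}.
\end{equation}

\begin{claim}\label{c:middle}
On the event in \eqref{e:slab}, the inequality \eqref{e:middle} holds in the final environment.
\end{claim}

\begin{proof}
The geodesic has time at most $Cn$, and the lowerings remove at most $C\log n$ from the time of a self-avoiding path. By $\cY$, the geodesic stays in $[-n^2,n^2]^d$. A path joining the slab to a lowered edge travels a distance at least $n/3$. Hence every subpath $\pi$ of $\sigma$ that starts between $H$ and $H'$ (inclusive), uses no corridor edge and has $|\Delta\pi|\ge\Lambda$ satisfies
\begin{equation}\label{e:long}
\tau(\pi)\ge(a+\delta)|\Delta\pi|.
\end{equation}

Call \emph{pieces} the maximal non-trivial subpaths of $\sigma$ without corridor edges, and set $X(\pi)=\tau(\pi)-a|\Delta\pi\cdot e_1|$. Then $\tau(\sigma)-ah\ge\sum X(\pi)$, the sum being over the pieces. By \eqref{e:long}, a piece with $|\Delta\pi|\ge\Lambda$ has $X(\pi)\ge\delta|\Delta\pi|$.

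Consider a piece with $|\Delta\pi|<\Lambda$. Since $h\ge\Lambda$, it is not all of $\sigma$, so it has an endpoint on a corridor. We show that $X(\pi)\ge\delta$, with one exception. If $\pi$ meets both $H$ and $H'$, this follows from \eqref{e:long}. If it meets neither, it follows from one of the events $E_z$. Suppose that it meets only $H$, the case of $H'$ being symmetric.
\begin{itemize}
\item If some endpoint is off $H$, take the endpoint $z$ farthest from $H$. It lies on a corridor. Apply $E_z$ to the part of $\pi$ between $z$ and its first visit to $H$. This gives $X(\pi)\ge\delta$.
\item If both endpoints are on $H$, then $X(\pi)=\tau(\pi)$. If this is less than $\delta$, all edges of $\pi$ are light. None is a slab edge, since the first one would contradict an event $E_z$. As $\sigma$ begins and ends with slab edges, $\pi$ must then join the two corridors. We call such a piece a \emph{link}.
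\end{itemize}

There are at most two links, one on each side, and they have $X\ge0$. If all pieces are links, self-avoidance forces $\sigma$ to be a corridor, and \eqref{e:middle} holds. Otherwise let $\Sigma\ge\Lambda$ be the sum of $\max(\Lambda,|\Delta\pi|)$ over the pieces that are not links. Then $\sum X(\pi)\ge\delta\Sigma/\Lambda$, while $|\Delta\sigma\cdot e_2|\le\Sigma+2\Lambda\le3\Sigma$. This is \eqref{e:middle}.
\end{proof}

\paragraph{Conclusion.}
The events in \eqref{e:glue} and \eqref{e:slab} do not involve the corridor edges. Requiring these edges to have time $a$ costs a factor $\P[\tau=a]^{2h}$. Fixing the two lowered sets costs at most a factor $e^{-2R}$. Replacing $b$ by $a$ on these now deterministic sets costs at most a factor $e^{-CR}$. Thus $q(u)$ is at least $e^{-CR}$ times the probability in \eqref{e:slab} in the general case, and at least $e^{-CR}\P[\cE]$ in the special case. Since $R=O(\log n)$ in the former and $R=O(1)$ in the latter, Item 2 follows. \qed

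\section{Sums conditioned on interval constraints}\label{s:chain}

This section is one-dimensional and does not involve percolation.

\subsection{Setting and statement}

Fix $\kappa>0$, $\zeta\in(0,1)$ and integers $C_0\ge1$, $k\ge2$, $\ell\ge1$. Set
\[
\lambda=512C_0,\qquad M=4\lambda k,\qquad N=1024C_0kM.
\]

A \emph{chain} is a finite interval of integers, called positions. Each position has a countable set of states, and each state has a positive probability and a real weight. Positions are of three kinds.
\begin{itemize}
\item A \emph{fixed} position has one state.
\item A \emph{switch} has a high and a low state. The high one weighs $\kappa$ more, and is at most $\zeta\sqrt{C_0}$ times as likely as the low one.
\item All \emph{gadgets} have the same states $\sigma$, with probabilities $p(\sigma)$ and weights $\xi(\sigma)$.
\end{itemize}
Let $\nu$ be the product measure, and let $S_J(\omega)$ be the total weight of a configuration $\omega$ on an interval $J$. Each $J$ carries a \emph{constraint} $S_J\le c_J$ or $S_J<c_J$, with $c_J\in\R\cup\{\infty\}$. Its \emph{slack} is $c_J-S_J$. For an interval $I$, let $D_I$ be the set of configurations on $I$ that satisfy the constraints of all $J\subset I$. We omit the index for the whole chain, and assume $D\ne\emptyset$. A configuration is \emph{tied} if every gadget belongs to an interval with slack zero.

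A \emph{$v$-ladder} is a sequence of gadget states $\sigma_0,\dots,\sigma_N$ with $\xi(\sigma_i)=\xi(\sigma_0)+iv$ and $p(\sigma_i)\ge1/\ell$. Suppose that we are given a set $\cV\subset(0,\kappa/N]$, a $v$-ladder for each $v\in\cV$, an element $v_*\in\cV$, and a number $\epsilon_0\in(0,v_*/2)$. Let
\[
V=\{0\}\cup\{\pm v:v\in\cV,\ v\le\epsilon_0\}.
\]

Cut the chain into consecutive \emph{cells} of $\ell$ positions, ignoring any remainder. A configuration on a union of cells is \emph{typical} if each cell contains at least $\zeta\ell$ high switches and, for each $v\in\cV$, a gadget in the top state of the $v$-ladder.

A \emph{brick} consists of $\ell^2$ consecutive triples of cells. A \emph{block of level $0$} consists of three consecutive bricks. A \emph{block of level $j+1$} consists of a brick, then $kM$ blocks of level $j$ (its \emph{children}), then a brick. The first and last bricks of a block are its \emph{guards}. A block of level $j$ has length $\ell_j\le9\ell^3(2kM)^j$.

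\begin{prop}\label{p:chain}
Let $j\ge0$, $P\ge1$ and $1\le Y\le\#\big((k^jV)\cap[-\epsilon_0,\epsilon_0]\big)$ be integers, and set $\Theta=\lambda C_0P/Y+Y16^{-P}$. If the chain has at least $3P^2\ell_j$ positions, then for every $t$,
\[
\nu[\text{typical and }S=t\mid D]\le\Theta,\qquad\nu[\text{typical and tied}\mid D]\le3P\Theta+2^{-P}.
\]
\end{prop}

\subsection{Rare events}

Let $I$ be an interval made of cells. A \emph{transport} on $I$ is a function $K:D_I\times D_I\to[0,\infty)$. Put
\[
K^\out(\omega)=\frac1{\nu(\omega)}\sum_{\omega'}K(\omega,\omega'),\qquad K^\inn(\omega')=\frac1{\nu(\omega')}\sum_\omega K(\omega,\omega').
\]
The identity transport is $\nu(\omega)\1_{\omega=\omega'}$. A transport is \emph{monotone} if $K(\omega,\omega')>0$ implies $S_J(\omega')\le S_J(\omega)$ for every initial or final segment $J$ of $I$, including $I$ itself.

An event $E\subset D_I$ is \emph{$\delta$-rare} in $I$ if some monotone transport has $K^\inn\le1$ everywhere and $K^\out\ge1/\delta$ at every typical element of $E$. We use three rules.
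\begin{itemize}
\item[(R1)] If $E$ is $\delta$-rare, then $\nu[E\cap\{\text{typical}\}\mid D_I]\le\delta$.
\item[(R2)] A union of $\delta_i$-rare events is $\sum\delta_i$-rare.
\item[(R3)] If the intervals $I_i\subset I$ are disjoint and $E_i$ is $\delta_i$-rare in $I_i$, then $\bigcap E_i$ is $\prod\delta_i$-rare in $I$.
\end{itemize}
For (R1), compute the total mass of $K$ in two ways. For (R2), take a convex combination of the transports. For (R3), take their product, with the identity outside the $I_i$. An interval that is contained in no $I_i$ meets each of them in an initial segment, a final segment or not at all. So this product maps $D_I$ into itself and is monotone.

\begin{lemma}\label{l:pad}
Let $K$ be a transport on $I$ with $K^\inn\le1$. Suppose that it leaves the first and last cells unchanged and increases no interval sum by more than $\kappa$. Follow $K$ by lowering one high switch in each of these two cells, giving every choice the factor $(\zeta\ell)^{-2}$. The resulting transport $\widehat K$ is monotone and $\widehat K^\inn\le C_0$. On typical configurations, $\widehat K^\out\ge K^\out$.
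\end{lemma}

\begin{proof}
Lowering a switch preserves $D_I$. An initial or final segment affected by $K$ contains a lowered switch, whence monotonicity. A typical configuration offers at least $(\zeta\ell)^2$ choices. The lowering can be undone in at most $\ell^2$ ways, each multiplying $\nu$ by at most $\zeta^2C_0$.
\end{proof}

Fix a brick and a ladder, and let $p_{\min}=\min_ip(\sigma_i)$. We describe a way of selecting a gadget. Call a gadget $g$ in the middle cell of a triple \emph{active} if its state is in the ladder and if, once this state is replaced by $\sigma_N$, all constraints inside the triple hold. Let $r_g=p_{\min}/(\ell\,p(\omega_g))$ if $g$ is active, and $r_g=0$ otherwise. Define
\[
s_g(\omega)=r_g\prod_{\text{earlier triples }U}\Big(1-\sum_{g'\in U}r_{g'}\Big).
\]
These numbers have the following properties.
\begin{itemize}
\item[(S1)] $\sum_gs_g\le1$. If $\omega$ is typical and satisfies the constraints inside the brick, then $\sum_gs_g\ge1/2$. Indeed, each of the $\ell^2$ triples then has $\sum r_g\ge\ell^{-2}$.
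\item[(S2)] $\nu(\omega)s_g(\omega)$ does not change when the state of $g$ moves within the ladder.
\item[(S3)] $s_g$ does not decrease when switches in the triple of $g$ are lowered.
\end{itemize}

\begin{lemma}\label{l:reset}
Let $I$ contain the brick. For each $g$, let $Z_g$ be a set of at most two states of the ladder, depending only on the configuration on $I\setminus\{g\}$. Then the event
\[
\Big\{\sum_gs_g\1_{\omega_g\in Z_g}\ge\tfrac14\Big\}
\]
is $(8C_0/N)$-rare in $I$.
\end{lemma}

\begin{proof}
Choose $g$ with $\omega_g\in Z_g$. Reset its state to any of the $N+1$ states of the ladder, and lower one high switch in each outer cell of its triple. Give this move the mass $\nu(\omega)s_g(\omega)(\zeta\ell)^{-2}$.

An interval containing $g$ either lies inside the triple or contains an outer cell. In the first case its constraint still holds, because $g$ is active. In the second case its sum has not increased, because $Nv\le\kappa$. We have therefore defined a monotone transport $K$ on $I$. At typical points of the event, $K^\out\ge N/4$.

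Given $\omega'$ and $g$, there are at most $\ell^2$ ways to restore the switches. This determines $Z_g$, which leaves at most two sources. By (S2) and (S3), each source sends mass at most $C_0\ell^{-2}\nu(\omega')s_g(\omega')$. By (S1), $K^\inn\le2C_0$. Dividing $K$ by $2C_0$ proves the lemma.
\end{proof}

Say that a brick is \emph{blocked in $I$} if each of its gadgets belongs to an interval $J\subset I$ with slack at most $2\epsilon_0$. Given the configuration on $I\setminus\{g\}$, the least slack of the intervals $J\subset I$ containing $g$ lies in $[0,2\epsilon_0]$ for at most one state of the $v_*$-ladder, since $v_*>2\epsilon_0$. Hence, by (S1) and Lemma \ref{l:reset},
\begin{equation}\label{e:blocked}
\text{the event that a given brick is blocked in $I$ is $(8C_0/N)$-rare in $I$.}
\end{equation}

\subsection{Moves of bounded distortion}

A word with letters in $V$ is \emph{balanced} if all sums of consecutive letters lie in $[-2\epsilon_0,2\epsilon_0]$. Two configurations $(\omega,\omega')$ on a block form a \emph{$w$-move} if they differ only at gadgets outside the guards and the changes of weight, read from left to right, are the non-zero letters of $w$. For balanced $w$, a $w$-move changes each interval sum by at most $2\epsilon_0\le\kappa$.

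The following lemma is the key step. Its constants do not depend on the level.

\begin{lemma}\label{l:moves}
Let $I$ be a block of level $j$, and let $w$ be a balanced word of length $k^j$. There is a transport $\Phi$ on $I$, supported on $w$-moves, with $\Phi^\inn\le1$ and $\Phi^\out\le1$, such that the event
\[
\{I\text{ is bad}\}=\{\min(\Phi^\inn,\Phi^\out)<1/\lambda\}
\]
is $(1/16)$-rare in $I$.
\end{lemma}

\begin{proof}
\emph{Level $0$.} For the letter $0$, take the identity. For a letter $v>0$, use the central brick and the $v$-ladder. Set $\Phi(\omega,\omega')=\nu(\omega)s_g(\omega)$ if $\omega'\in D_I$ is obtained from $\omega$ by moving $g$ one step up the ladder. Let $Z_g$ consist of $\sigma_0$ and the highest state of the ladder compatible with $D_I$, given the other positions. By (S2), both $\Phi^\inn$ and $\Phi^\out$ lie between $\sum_gs_g\1_{\omega_g\notin Z_g}$ and $1$. We conclude with (S1) and Lemma \ref{l:reset}. For the letter $-v$, transpose $\Phi$.

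\emph{From level $j$ to level $j+1$.} Cut $w$ into $k$ consecutive words $w^1,\dots,w^k$ of length $k^j$. Cut the children of $I$ into $k$ consecutive groups of size $M$. To a child $I'$ of the $i$-th group, attach the transport $\Phi_{I'}$ given by the induction hypothesis for $w^i$. Define
\[
A_i=\sum_{I'\text{ in group }i}\Phi_{I'}^\out,\qquad B_i=\sum_{I'\text{ in group }i}\Phi_{I'}^\inn,\qquad A=\prod_{i=1}^kA_i,\qquad B=\prod_{i=1}^kB_i.
\]
For each choice of one child per group, form the product of their transports, with the identity elsewhere. Let $\Psi$ be the sum of these $M^k$ products, restricted to $D_I\times D_I$. It is supported on $w$-moves, and $\Psi^\out\le A$, $\Psi^\inn\le B$. On the support of $\Psi$, set
\[
\Phi(\omega,\omega')=\frac{\Psi(\omega,\omega')}{\max(A(\omega),B(\omega'))}.
\]
Then $\Phi^\inn\le1$ and $\Phi^\out\le1$. Consider the following conditions on $\omega\in D_I$.
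\begin{itemize}
\item[(i)] No guard of a child is blocked in $I$.
\item[(ii)] In each group, at most half of the children are bad.
\item[(iii)] $A\le\lambda B/2$ and $B\le\lambda A/2$.
\end{itemize}

Assume (i). An interval that contains a modified gadget of a child, and is not contained in that child, contains one of its guards. Its slack therefore exceeds $2\epsilon_0$. So no move from $\omega$ or to $\omega$ is lost in the restriction to $D_I$. That is,
\begin{equation}\label{e:exact}
\Psi^\out(\omega)=A(\omega),\qquad\Psi^\inn(\omega)=B(\omega).
\end{equation}

Assume (ii). Then $A_i,B_i\ge M/(2\lambda)=2k$ for all $i$. A move modifies one child per group, so it changes each $A_i$ and each $B_i$ by at most $1$. Since $(1+1/(2k))^k\le2$, every $\omega'$ related to $\omega$ by a move, in either direction, satisfies
\begin{equation}\label{e:stable}
A(\omega')\le2A(\omega),\qquad B(\omega')\le2B(\omega).
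\end{equation}
Under (i), (ii) and (iii) we thus have
\[
\Phi^\out\ge\frac A{\max(A,2B)}\ge\frac1\lambda,\qquad\Phi^\inn\ge\frac B{\max(2A,B)}\ge\frac1\lambda.
\]
It remains to show that the failure of these conditions is rare.

By \eqref{e:blocked} and (R2), the failure of (i) is $(16C_0kM/N)$-rare, that is, $(1/64)$-rare. By induction, (R2) and (R3), the failure of (ii) is $k2^M16^{-M/2}$-rare, and $k2^{-M}\le1/64$.

Let $E$ be the event that (i) and (ii) hold and $A>\lambda B/2$. The transport
\[
K(\omega,\omega')=\1_E(\omega)\,\Psi(\omega,\omega')/B(\omega')
\]
has $K^\inn\le1$. By \eqref{e:exact} and \eqref{e:stable}, $K^\out\ge A/(2B)>\lambda/4$ on $E$. Lemma \ref{l:pad} shows that $E$ is $(4C_0/\lambda)$-rare, that is, $(1/128)$-rare. The same argument with $\Psi$ transposed handles $B>\lambda A/2$.

Altogether, the event that $I$ is bad is $(3/64)$-rare.
\end{proof}

\subsection{Proof of Proposition \ref{p:chain}}

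Call $P$ consecutive blocks of level $j$ a \emph{stretch}. We first prove that, for a chain consisting of one stretch,
\begin{equation}\label{e:stretch}
\nu[\text{typical and }S=t\mid D]\le\Theta.
\end{equation}

Every element of $(k^jV)\cap[-\epsilon_0,\epsilon_0]$ is the sum $\Sigma w$ of a balanced word $w$ of length $k^j$. Indeed, the letters can be ordered so that all partial sums lie in $[-\epsilon_0,\epsilon_0]$: whenever possible, choose a letter whose sign is opposite to that of the current sum. Fix $Y$ balanced words with distinct sums.

By Lemma \ref{l:moves} and the three rules, the conditional probability that the configuration is typical and that, for one of these words, all $P$ blocks are bad is at most $Y16^{-P}$. Let $X$ be the set of the other typical $\omega\in D$ with $S(\omega)=t$.

Fix one of the words $w$. For each block, apply Lemma \ref{l:pad} to its transport $\Phi$ and extend the result by the identity. Let $K$ be the sum of these $P$ transports. By monotonicity it maps $D$ into $D$. It changes $S$ by $\Sigma w-2\kappa$. Moreover $K^\inn\le C_0P$, and $K^\out\ge1/\lambda$ on $X$. Therefore
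\[
\nu(X)\le\lambda C_0P\;\nu\big(D\cap\{S=t+\Sigma w-2\kappa\}\big).
\]
Summing over the $Y$ words gives $\nu(X)\le\lambda C_0P\,\nu(D)/Y$. This proves \eqref{e:stretch}.

Now consider a chain that begins with $3P$ stretches. Conditioning on the configuration outside one stretch leaves a chain of the same form on that stretch. The first bound of the proposition thus follows from \eqref{e:stretch}.

If an interval with slack zero contains a given stretch $I$, then
\[
S_I=\min_{J\supset I}\big(c_J-S_{J\setminus I}\big),
\]
and this value is determined by the outside of $I$. So the conditional probability that the configuration is typical and that this happens for one of the $3P$ stretches is at most $3P\Theta$.

Suppose that it happens for none of them and that the configuration is tied. Arrange the stretches in $P$ consecutive groups of three. An interval with slack zero that meets the middle stretch of a group lies inside the group. The first brick of each middle stretch is then blocked in its group. By \eqref{e:blocked} and (R3), this event is $2^{-P}$-rare. \qed

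\section{Proof of Theorems \ref{t:upper} and \ref{t:main}}

\subsection{A general upper bound}

In this subsection the law is useful and purely atomic, and the group $\mathbb G$ generated by its atoms is dense in $\R$. Let $\psi(x)$ be the total mass of the atoms of mass at most $x$.

\begin{prop}\label{p:upper}
For each $\epsilon\in(0,1/10)$ there is $\epsilon_0>0$ such that, for each integer $p_0\ge1$, there is $\beta>0$ with the following property. Let $\cA_n$ be the set of atoms of mass at least $n^{-\beta}$. Let $V_n$ be the set of numbers $2(s-s')\in[-\epsilon_0,\epsilon_0]$, where $s$ and $s'$ are sums of at most $p_0$ elements of $\cA_n$. Let $L=\lfloor n^{1/2-3\epsilon}\rfloor$.

Then for every $A>0$, all large $n$, all $u$ with $n\le\|u\|_\infty\le2n$ and all $x>0$,
\begin{align}
q(u)+\sup_t\P[T(0,u)=t]&\le n^\epsilon\Big(\frac L{\#(LV_n)}+n^{-A}\Big),\label{e:sumset}\\
q(u)&\le Cn^dx+\exp(-cn^\epsilon\psi(x))+n^{-A}.\label{e:tail}
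\end{align}
\end{prop}

To apply Section \ref{s:chain}, we need boxes that behave like single edges with adjustable times. There are at least two positive atoms, so we can fix atoms $0<a<b$ with $2b-a>t_+$. These are unrelated to the atoms of Section 2. Set $\kappa=b-a$.

Given an integer $m$, take integers $W$, $L_1$, $L_2$, each large in terms of the preceding ones. Define a box and its \emph{core} by
\[
\bB=\{-L_1,\dots,L_1\}\times\{-L_2,\dots,L_2\}^{d-1},\qquad\{0,\dots,4mW\}\times\{0,1\}\times\{0\}^{d-2}.
\]
A \emph{state} is a list $(t_1,\dots,t_{2i})$ of atoms, with $0\le i\le m$. Its \emph{channel} is the path from $-L_1e_1$ to $L_1e_1$ that moves in the direction $e_1$, except that for each $j\le2i$ it takes one transversal step at abscissa $(2j-1)W$. These steps are alternately $e_2$ and $-e_2$.

A state assigns times to the edges of $\bB$. The $j$-th transversal step of the channel gets $t_j$. The other edges of the channel, and the edges with both ends on the boundary of $\bB$, get $a$. All remaining edges get $b$. Different states differ only inside the core. The following lemma is proved in Appendix \ref{a:gadget}.

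\begin{lemma}\label{l:gadget}
In each state, the channel is the unique fastest path in $\bB$ between its endpoints. If a geodesic with endpoints outside $\bB$ meets the core, then it contains the channel and meets the core nowhere else.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $\ell=\lceil n^\epsilon\rceil$. We call an event \emph{overwhelming} if its probability is $1-O(n^{-A})$ for every $A$. Let $\gamma$ be the first element of $\Gamma(0,u)$ in the lexicographic order on sequences of steps.

\emph{Step 1: constants.}
By Item 1 of Lemma \ref{l:known}, it is overwhelming that all geodesics from $0$ to $u$ have at most $Cn$ edges, and that each subpath of $\gamma$ with $s\ge\ell$ edges has endpoints at distance at least $cs$. By Item 4 and a union bound, it is overwhelming that each such subpath has at least $2\zeta s$ edges of time $b$. Here $\zeta>0$ depends only on $d$, the law and $b$.

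Fix an integer $C_0$ with $\P[\tau=b]\le\zeta\sqrt{C_0}\,\P[\tau=a]$. This determines $\lambda$. Fix $k$ so large that
\[
(2kM)^{1/2-\epsilon}=(8\lambda k^2)^{1/2-\epsilon}\le k.
\]
This determines $M$ and $N$. By density we can choose $v_*\in(0,\kappa/N]$ of the form $2g$ with $g\in\mathbb G$. Set $\epsilon_0=v_*/3$.

Let $p_1\ge p_0$ be such that $g$ is a difference of two sums of at most $p_1$ atoms. Set $\beta=\epsilon/(5Np_1)$ and $m=2Np_1+1$. This determines $\bB$. It is important that $\zeta$ and $C_0$ were chosen before $\bB$.

Let $p(\sigma)$ be the probability that the times in $\bB$ are those of the state $\sigma$, given that they are those of some state. Let $\cV$ consist of $v_*$ and the positive elements of $V_n$. For $v=2(s-s')\in\cV$, let $\sigma_i$ list the terms of $s$ repeated $2i$ times, followed by those of $s'$ repeated $2(N-i)$ times. The time of its channel is affine in $i$, with slope $v$. For large $n$,
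\[
p(\sigma_i)\ge cn^{-2Np_1\beta}\ge\ell^{-1/2}.
\]
So these states form a $v$-ladder. All of them have faster channels than the state $\sigma_*=(b,\dots,b)$ of length $2m$.

\emph{Step 2: the chain.}
Mark each vertex with probability $1/(4\#\bB)$, independently of everything else. Say that $z+\bB$ is \emph{reserved} if $z$ is marked, the box meets no box $z'+\bB$ with $z'\ne z$ marked, and it contains neither $0$ nor $u$. A \emph{gadget} is a reserved box whose times are those of a state. A \emph{switch} is an edge that lies in no reserved box and has time $a$ or $b$.

Condition on the marks, on the sets of gadgets and switches, and on the times of all other edges. The states of the gadgets and switches are then independent.

In each gadget, delete the vertices of the core. Add one edge that replaces the deleted part of the channel and has the same time. In the lexicographic order, rank it as the first step that it replaces. By Lemma \ref{l:gadget}, the geodesics from $0$ to $u$ in this reduced graph correspond to those of $\Z^d$, with the same time and in the same order.

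Condition further on the reduced version $(z_0,z_1,\dots)$ of $\gamma$, and on the states off this path. Its edges are the positions of a chain, and there are at least $cn$ of them. Call \emph{detour} a path between two of its vertices that uses none of its edges and none of its other vertices. The path $(z_0,z_1,\dots)$ is the first geodesic if and only if, for all $i<j$ and every detour $\pi$ from $z_i$ to $z_j$,
\[
\tau(z_i,\dots,z_j)\le\tau(\pi),
\]
with strict inequality when the first step of $\pi$ precedes that of $(z_i,z_{i+1})$. To see this, split any competing path into detours and edges of the chain. These are interval constraints, so the conditional law of the states along the chain is $\nu[\,\cdot\mid D]$. The total weight $S$ equals $T(0,u)$.

Suppose that there are two disjoint geodesics. Each gadget of the chain is avoided by one of them, which contains a detour passing over that gadget. This detour has exactly the time of the corresponding interval. Hence the configuration is tied.

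\emph{Step 3: typicality.}
By Item 4 of Lemma \ref{l:known} and Lemma \ref{l:gadget}, it is overwhelming that each subpath of $\gamma$ with at least $\ell$ edges contains the channels of at least $c\ell$ translates of $\bB$ in state $\sigma_*$. The marks are independent of $\gamma$, and reservations have a finite range of dependence. An edge lies in a reserved box with probability at most $1/4$, and a box not containing $0$ or $u$ is reserved with probability at least $c$. By standard large deviation bounds and a union bound over subpaths, it is overwhelming that each cell contains at least $\zeta\ell$ high switches and at least $c\ell$ gadgets in state $\sigma_*$.

Let $\Sigma$ be a set of states whose channels are faster than that of $\sigma_*$. Suppose that a cell has no gadget with state in $\Sigma$. Replace any subset of its $\sigma_*$-gadgets by states in $\Sigma$. The new configuration is still in $D$, and it determines the old one. Therefore
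\begin{equation}\label{e:replace}
\nu\big[\text{the cell has at least $c\ell$ gadgets in $\sigma_*$ and none in }\Sigma\;\big|\;D\big]\le\Big(1+\frac{p(\Sigma)}{p(\sigma_*)}\Big)^{-c\ell}.
\end{equation}
Apply this to the top state of each ladder. Since $\#\cV\le n^C$, it is overwhelming that the configuration is typical.

\emph{Step 4: proof of \eqref{e:sumset}.}
Let $j$ be maximal with $(2kM)^j\le n^{1-4\epsilon}$, and let $P=\lceil\log^2n\rceil$. Then $3P^2\ell_j=o(n)$, and $k^j\ge2L$ for large $n$.

Cover $LV_n$ by $2L$ intervals of length $\epsilon_0$. Differences of elements of $LV_n$ in the same interval belong to $(k^jV_n)\cap[-\epsilon_0,\epsilon_0]$. This set thus has at least $\#(LV_n)/(2L)$ elements. Let $Y$ be the minimum of its cardinality and $\lceil n^A\rceil$. Proposition \ref{p:chain} gives \eqref{e:sumset}.

\emph{Step 5: proof of \eqref{e:tail}.}
Apply \eqref{e:replace} to the first cell and to the states $(t,a)$, where $t$ ranges over the atoms of mass at most $x$. Their total probability is at least $c\psi(x)$. So $\gamma$ contains an edge whose time is such an atom, except with probability $\exp(-cn^\epsilon\psi(x))+O(n^{-A-1})$.

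If there are two disjoint geodesics, this edge lies on some geodesic and off another. For a given edge, and given all other times, at most one value of its time makes this happen. A union bound over the $Cn^d$ relevant edges gives \eqref{e:tail}.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}

\begin{proof}[Proof of Item 1]
By Item 4 of Lemma \ref{l:known}, with probability at least $1-Ce^{-c|u|}$ every geodesic from $0$ to $u$ contains an edge whose time is not an atom. Almost surely, two self-avoiding paths with equal times contain the same such edges. For $|u|\ge2$, two geodesics then have a common vertex other than $0$ and $u$.
\end{proof}

\begin{proof}[Proof of Item 2]
Since $r\ge2$, the group $\mathbb G$ is dense. Apply Proposition \ref{p:upper} with a small $\epsilon$. The group $\{2g:g\in\mathbb G\}$ is generated by its elements in $(0,\epsilon_0]$. Choose $r$ of these elements that are rationally independent, and take $p_0$ such that they belong to $V_n$ for large $n$. Then $\#(LV_n)\ge cL^r$. With $A=r$ and $n=\|u\|_\infty$, the right-hand side of \eqref{e:sumset} is at most
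\[
Cn^{\epsilon-(r-1)(1/2-3\epsilon)}.
\]
As $\epsilon$ is arbitrary, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

The second statement implies the first by Theorem \ref{t:lower} with $\eta=1$.

Conversely, suppose that the law is useful and that $Q_n\ge n^{-\alpha}$ for all large $n$. By Item 1 of Theorem \ref{t:upper}, the law is purely atomic. If it has finitely many atoms, it has polynomial growth. Otherwise the atoms accumulate, so $\mathbb G$ is dense. Apply Proposition \ref{p:upper} with $\epsilon=1/20$, $p_0=1$ and $A=\alpha+1$.

Taking $x=n^{-\alpha-d-1}$ in \eqref{e:tail} gives $\psi(x)\le n^{-\epsilon/2}$ for large $n$. By monotonicity, $\psi(x)\le x^c$ for all small $x$. Thus
\[
\P[\tau\notin\cA_n]\le n^{-c}.
\]

Next, \eqref{e:sumset} gives $\#(LV_n)\le n^{\alpha+1}$. Choose a subset of $\cA_n$ with at most $2t_+/\epsilon_0+1$ elements such that every point of $\cA_n$ is within $\epsilon_0/2$ of it. Every element of $\cA_n$ is the sum of an element of this subset and half an element of $V_n$. Consequently
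\[
\#(i\cA_n)\le(L+1)^{2t_+/\epsilon_0+1}\,\#(LV_n)\le n^C\qquad\text{for all }i\le L.
\]

Take $i=\lfloor n^{c'}\rfloor$ with $c'>0$ small. The sum $\tau_1+\dots+\tau_i$ lies in $i\cA_n$ with probability at least $1/2$. By the Cauchy--Schwarz inequality, $\rho_i\ge n^{-C}/4$. This holds for all large $n$, and $\rho_i$ is positive and non-increasing in $i$. Hence the law has polynomial growth. \qed

\appendix

\section{Proof of Lemma \ref{l:values}}\label{a:values}

Let $f_j$ be the mass function of $\tau_1+\dots+\tau_j$, so that $\rho_j=\|f_j\|_2^2$. Set $J=n^{d+6}$. Since $\rho_{2J}/\rho_J\ge(2J)^{-\beta}$, some $j\in[J,2J)$ satisfies
\[
1-\rho_{j+1}/\rho_j\le\beta\log(2J)/J.
\]
Define $\partial(v)=\|f_j-f_j(\cdot-v)\|_2/\|f_j\|_2$. This function is even and subadditive. If $\tau'$ is an independent copy of $\tau$, then
\[
\E[\partial(\tau-\tau')^2]=2(1-\rho_{j+1}/\rho_j).
\]
Hence $\E[\partial(\tau-t)^2]\le2\beta\log(2J)/J$ for some $t$. Let $\cA$ be the set of atoms $s$ with $\partial(s-t)\le1/(2n^2)$. By Markov's inequality, $\P[\tau\notin\cA]\le n^{-d-1}$ for large $n$.

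A difference of two sums of at most $n^2$ elements of $\cA$ has the form $it+w$, with $i$ an integer, $|i|\le n^2$, and $\partial(w)\le1$. For such a $w$,
\[
\P\Big[\sum_{l\le j}(\tau_l-\tau_l')=w\Big]=\rho_j\big(1-\partial(w)^2/2\big)\ge\rho_j/2.
\]
So there are at most $2/\rho_j\le2(2J)^\beta$ such numbers $w$. \qed

\section{Proof of Lemma \ref{l:gadget}}\label{a:gadget}

Choose $W$ with $W\kappa>t_+$. Call the faces of $\bB$ orthogonal to $e_1$ \emph{end faces}, and the other faces \emph{side faces}. Edges parallel to $e_1$ are called horizontal.

\paragraph{The channel is the unique fastest path.}
Define the \emph{excess} of a path $\pi$ as its time minus $a$ times its signed displacement along $e_1$. Each step has non-negative excess, and the channel has excess $\sum t_j\le2mt_+$.

Let $\pi$ be a self-avoiding path in $\bB$ from $-L_1e_1$ to $L_1e_1$. If it touches a side face, its excess is at least $(2L_2-2m)a$. This exceeds $2mt_+$ when $L_2$ is large.

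Otherwise, for each $j\le2i$, choose a subpath that crosses the strip between the abscissas $(2j-2)W$ and $2jW$ from left to right, with its intermediate vertices strictly inside. These subpaths are edge-disjoint. We check that the $j$-th one has excess greater than $t_j$ unless it follows the channel.

If it uses no horizontal edge of the channel in one half of the strip, its excess is at least $W\kappa>t_+$. If it uses such edges in both halves, it has a transversal edge, and there are three cases.
\begin{itemize}
\item It uses the transversal edge of the channel. Its excess is then at least $t_j$, with equality only if it follows the channel.
\item It uses two other transversal edges. Its excess is at least $2b>t_+$.
\item It has exactly one transversal edge, which is not that of the channel. It then uses a horizontal edge off the channel, and its excess is at least $b+\kappa>t_+$.
\end{itemize}
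Finally, the rest of $\pi$ has excess zero only if it moves to the right along edges of time $a$. This proves the first assertion.

\paragraph{Geodesics meeting the core.}
Follow such a geodesic from a vertex of the core, in either direction, until it first reaches the boundary of $\bB$, at a vertex $x$. Let $z$ be the last vertex of this part that lies in the core or on the axis $\Z e_1$. Suppose that $z\ne x$. All edges between $z$ and $x$ have time $b$, so
\[
T(z,x)\ge b|x-z|.
\]
Let $C'$ be a bound on the time needed to cross the core, or to go from a point of the core to the axis on either side of it. It can be chosen to depend only on $m$, $W$ and $t_+$. We compare with routes along the axis and the boundary.
\begin{itemize}
\item Suppose that $x$ is on an end face and $z$ is on the axis, between the core and that face. Then $T(z,x)\le a|x-z|$, a contradiction.
\item Suppose that $x$ is on an end face and $z$ is elsewhere. Then $T(z,x)\le a|x-z|+C'$ and $|x-z|\ge L_1-4mW$. This is a contradiction for $L_1$ large.
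\item Suppose that $x$ is on a side face. Then $T(z,x)\le a(|x-z|+1)+4aL_1+C'$ and $|x-z|\ge L_2-1$. This is a contradiction for $L_2$ large.
\end{itemize}
Hence $z=x$, which means that $x=\pm L_1e_1$. The geodesic is self-avoiding, so the two directions lead to the two different ends of the channel. By the first assertion, the subpath between them is the channel. This applies to every visit to the core, which proves the second assertion. \qed

\begin{thebibliography}{99}

\bibitem{50} A.~Auffinger, M.~Damron and J.~Hanson. \emph{50 years of first-passage percolation}. American Mathematical Society, 2017.

\bibitem{BC} E.~Bates and S.~Chatterjee. Fluctuation lower bounds in planar random growth models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} 3, 1993.

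\bibitem{DEP} B.~Dembin, D.~Elboim and R.~Peled. Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation. \emph{Geom. Funct. Anal.} 34, 2024.

\bibitem{DGJ} O.~Durieu, J.-B.~Gou\'er\'e and A.~Jacquet. Disjoint finite geodesics in first-passage percolation. arXiv:2407.17855.

\bibitem{Elboim} D.~Elboim. Small ball probabilities for the passage time in planar first-passage percolation. Preprint, 2024.

\bibitem{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51, 1945.

\bibitem{GM} O.~Garet and R.~Marchand. Coexistence in two-type first-passage percolation models. \emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{Grimmett} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{Halasz} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8, 1977.

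\bibitem{Hoffman} C.~Hoffman. Geodesics in first passage percolation. \emph{Ann. Appl. Probab.} 18, 2008.

\bibitem{Jacquet} A.~Jacquet. Geodesics in first-passage percolation cross any pattern. arXiv:2204.02021.

\bibitem{Kesten} H.~Kesten. Aspects of first passage percolation. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180. Springer, 1986.

\bibitem{KRS} A.~Krishnan, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Geodesic length and shifted weights in first-passage percolation. arXiv:2101.12324.

\bibitem{Nakajima} S.~Nakajima. On properties of optimal paths in first passage percolation. \emph{J. Stat. Phys.} 174, 2019.

\bibitem{OpenAI} OpenAI. No bigeodesics in planar first-passage percolation. Preprint, github.com/openai/math, 2026.

\bibitem{Stam} A.~J.~Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control} 2, 1959.

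\bibitem{Tao} T.~Tao. Inverse theorems for sets and measures of polynomial growth. \emph{Q. J. Math.} 68, 2017.

\end{thebibliography}

\end{document}
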